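# A short proof of Poincaré duality for manifolds with fibred corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord, Lescure and Rochon proved that the noncommutative tangent space of a manifold with fibred corners is Poincaré dual, in KK-theory, to the associated stratified pseudomanifold. We give a direct proof in two steps. The index class is invertible over each conical neighbourhood, because the C\*-algebra of a half-space is contractible. This local fact alone produces the dual-Dirac element and both duality identities. No earlier duality theorem is used, not even for smooth manifolds.

## 1. Introduction

### The theorem

Let $X$ be a compact manifold with fibred corners and interior $X^\circ$. Let $q:X\to Y$ collapse the fibres of the boundary fibrations, so that $Y$ is the stratified pseudomanifold ${}^{\mathsf S}X$ of [DLR]. Let $G\rightrightarrows X$ be the fibred corner groupoid, recalled in §3. Its Lie algebroid is ${}^\pi TX$, and its adiabatic groupoid is
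$$G_{ad}={}^\pi TX\times\{0\}\ \sqcup\ G\times(0,1]\ \rightrightarrows\ X\times[0,1]_\epsilon .$$
Consider the restrictions
$$\Gamma=G_{ad}\big|_{(X\times[0,1])\setminus(\partial X\times\{1\})},\qquad T=G_{ad}\big|_{(X\times\{0\})\cup(\partial X\times[0,1))}.$$
These are the groupoids $\mathcal G'_{\pi-\mathrm{sl}}$ and $T^{\mathsf{FC}}X$ of [DLR]. Put $E=C^*(\Gamma)$, $A=C^*(T)$ and $\mathcal K=C^*(X^\circ\times X^\circ)=\mathcal K(L^2X^\circ)$.

Restriction to $T$ and to $\epsilon=1$ gives surjections $e_0:E\to A$ and $e_1:E\to\mathcal K$. The kernel $C_0((0,1],\mathcal K)$ of $e_0$ is contractible, so there is an *index class*
$$\partial=e_1e_0^{-1}\in KK(A,\mathcal K)=KK(A,\mathbb C).$$
Throughout, Kasparov products are written as compositions, from right to left.

The source and range of an arrow of $T$ have the same image in $Y$. Hence $C=C(Y)$ acts on $A$ by central multipliers, and multiplication is a homomorphism $m:C\otimes A\to A$.

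**Theorem A** ([DLR, Theorem 11.1]). *The class $D=\partial m\in KK(C\otimes A,\mathbb C)$ is the Dirac element of a Poincaré duality. That is, there is $\beta\in KK(\mathbb C,A\otimes C)$ with*
$$(D\otimes1_C)(1_C\otimes\beta)=1_C,\qquad (1_A\otimes D)(\beta\otimes1_A)=1_A. \tag{1}$$

### Previous proofs

For smooth manifolds the duality is due to Kasparov [Ka] and Connes–Skandalis [CS]. Melrose–Piazza [MP] treated manifolds with corners. Debord–Lescure [DL1] treated isolated conical singularities and constructed $\beta$ in that case. The corresponding classification of elliptic operators by K-homology was obtained by Savin [Sa] and Melrose–Rochon [MR] in depth one, and by Nazaikinskii–Savin–Sternin [NSS] in any depth.

I know of two proofs of the bivariant duality in arbitrary depth.

- Debord–Lescure [DL2] use a different tangent groupoid. They argue by induction, unfolding the minimal strata.
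- Debord–Lescure–Rochon [DLR] use one induction over boundary hypersurfaces to reduce to manifolds with corners. A second induction, with the $b$-groupoid, reduces to Kasparov's theorem.

Both proofs introduce Dirac elements for auxiliary spaces and must show that these intertwine the boundary maps of two different extensions. Neither constructs $\beta$ directly.

### What is new

We replace these inductions by a local criterion. If $B$ is a $C(Z)$-algebra and $U\subset Z$ is open, write $B(U)$ for the ideal $C_0(U)B$.

**Theorem B.** *Let $Y\subset\mathbb R^N$ be compact and a retract of a neighbourhood. Let $A$ be any separable nuclear $C(Y)$-algebra, with multiplication $m$, and let $\partial\in KK(A,\mathbb C)$. Call an open set $U\subset Y$* **good** *if the restriction of $\partial$ to $A(U)$ is a KK-equivalence. If the good sets form a basis of the topology, then $D=\partial m$ satisfies (1) for some $\beta$.*

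Theorem B is proved in §2. After recalling the geometry in §3, we show in §4 that conical neighbourhoods are good. This proves Theorem A with a single Dirac element, and $\beta$ is given by formula (2) below. Section 5 deduces the statement about fully elliptic operators. No result of [DLR] about the pseudodifferential calculus enters the proof of Theorem A, and those analytic results are not reproved here.

Several ingredients have precedents. Dual classes supported near the diagonal go back to Kasparov [Ka]; see also [EM]. Lemma 1 combines the classical acyclic carrier construction with an elementary case of the principle that fibrewise equivalences are equivalences, for which see [Da] and [Bu]. The use of the flip in §2 is in the spirit of Atiyah's rotation trick. Applying the Connes–Thom isomorphism to tangent groupoids is Connes's idea [Co, II.5]; see [CLV] for manifolds with corners.

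### Standard tools

In §§2–4 all C\*-algebras are separable and nuclear. We write $B\sim0$ if $B$ is KK-equivalent to zero.

**(K1)** An extension gives six-term exact sequences in $KK_*(Q,-)$. They are natural for morphisms of extensions and for exterior product with a fixed class [Bl, §19.5]. Consequently an extension of two algebras $\sim0$ is $\sim0$, and a surjection with kernel $\sim0$ is a KK-equivalence.

**(K2)** Morita equivalences and inclusions of full corners are KK-equivalences. Pulling a groupoid back along a submersion whose image meets every orbit gives a Morita equivalent C\*-algebra [MRW].

**(K3)** The crossed product $B\rtimes\mathbb R^k$ is KK-equivalent to $B\otimes C_0(\mathbb R^k)$. This is the Connes–Thom isomorphism [FS].

Call a space a *half-cylinder* if it is homeomorphic to some $Z\times[0,1)$. The total space of a vector bundle over a half-cylinder is again one. If $M$ is a half-cylinder, then $C_0(M)$ is contractible, so $C_0(M)\rtimes\mathbb R^k\sim0$ for every action of $\mathbb R^k$.

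## 2. Proof of Theorem B

Let $B$ be a $C(Y)$-algebra, so that $A\otimes B$ is a $C(Y\times Y)$-algebra. For an open set $\Omega\subset Y\times Y$, let
$$p_B^\Omega\in KK\big((A\otimes B)(\Omega),\,B\big)$$
be the restriction of $\partial\otimes1_B$.

**Lemma 1.** *The diagonal of $Y\times Y$ has arbitrarily small open neighbourhoods $\Omega$ such that $p_B^\Omega$ is invertible for every $B$.*

*Proof.* Fix $r>0$. By Lebesgue's covering lemma there are numbers $r=r_{N+1}\ge\dots\ge r_0>0$ such that every subset of $Y$ of diameter $\le2r_{k-1}$ lies in a good set of diameter $\le r_k$. Since $Y\subset\mathbb R^N$, there is a finite open cover $(V_i)$ by sets of diameter $\le r_0$ in which no point lies in more than $N+1$ sets.

Put $V_\sigma=\bigcap_{i\in\sigma}V_i$, and call a nonempty index set $\sigma$ a *simplex* if $V_\sigma\neq\emptyset$. In order of increasing $|\sigma|$, choose for each simplex a good set $U_\sigma$ of diameter $\le r_{|\sigma|}$ that contains $V_i$ for all $i\in\sigma$ and $U_\tau$ for all simplices $\tau\subsetneq\sigma$. This is possible because those sets all contain $V_\sigma$ and have diameter $\le r_{|\sigma|-1}$. Set
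$$\Omega=\bigcup_\sigma U_\sigma\times V_\sigma .$$
This is an open neighbourhood of the diagonal, contained in $\{|x-y|\le r\}$.

List the simplices as $\sigma_1,\sigma_2,\dots$ in order of non-increasing cardinality, and put $Y_j=V_{\sigma_1}\cup\dots\cup V_{\sigma_j}$. The ideals $B(Y_j)$ form a finite filtration of $B$, and the functor $B\mapsto(A\otimes B)(\Omega)$ is exact. By (K1) and the five lemma, it suffices to treat a subquotient $B'=B(Y_j)/B(Y_{j-1})$.

Write $\sigma=\sigma_j$. Then $B'=B'(V_\sigma)$, so $B'(V_\tau)=B'(V_{\tau\cup\sigma})$ for every simplex $\tau$. This equals $B'$ if $\tau\subset\sigma$. Otherwise it is zero, because $V_{\tau\cup\sigma}\subset Y_{j-1}$. Therefore
$$(A\otimes B')(\Omega)=\sum_\tau A(U_\tau)\otimes B'(V_\tau)=A(U_\sigma)\otimes B'.$$
So $p^\Omega_{B'}=\partial|_{A(U_\sigma)}\otimes1_{B'}$, which is invertible because $U_\sigma$ is good. ∎

**The class $\beta$.** Let $\rho$ retract a neighbourhood of $Y$ onto $Y$. Choose $\Omega$ as in Lemma 1, so small that
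$$h_t(x,y)=\rho((1-t)x+ty),\qquad 0\le t\le1,$$
is defined on $\Omega$. This is a homotopy between the two projections $\Omega\to Y$. Write $p_B=p_B^\Omega$, and let $u:\mathbb C\to C=C(Y)$ be the unit. Define
$$\theta=p_C^{-1}u\in KK\big(\mathbb C,(A\otimes C)(\Omega)\big),\qquad \beta=\text{the image of }\theta\text{ in }KK(\mathbb C,A\otimes C). \tag{2}$$

**The first identity.** Bounded continuous functions on $\Omega$ are central multipliers of $(A\otimes C)(\Omega)$. Hence
$$\mu_t:C\otimes(A\otimes C)(\Omega)\to(A\otimes C)(\Omega),\qquad f\otimes z\mapsto(f\circ h_t)z,$$
is a homotopy of homomorphisms. Continuity in $t$ is clear for $z\in C_c(\Omega)(A\otimes C)$, and such $z$ are dense.

The map $\mu_0$ multiplies $f$ into the factor $A$. The map $\mu_1$ multiplies it into the factor $C$, an operation that commutes with $\partial\otimes1_C$. Writing $m_C$ for the product of $C$, we get
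$$(D\otimes1_C)(1_C\otimes\beta)=p_C\mu_0(1_C\otimes\theta)=p_C\mu_1(1_C\otimes\theta)=m_C(1_C\otimes p_C\theta)=1_C .$$

**The second identity.** Put $R=(1_A\otimes D)(\beta\otimes1_A)$. The first identity shows that $R$ is idempotent:
$$\begin{aligned}R^2&=(1_A\otimes D\otimes D)(\beta\otimes\beta\otimes1_A)\\&=(1_A\otimes D)\big(1_A\otimes[(D\otimes1_C)(1_C\otimes\beta)]\otimes1_A\big)(\beta\otimes1_A)=R .\end{aligned}$$
It therefore suffices to show that $R$ has a right inverse.

The homomorphism $1_A\otimes m$ restricts to $\nu:(A\otimes C)(\Omega)\otimes A\to(A\otimes A)(\Omega)$. Put $\lambda=\nu(\theta\otimes1_A)$. Then
$$p_A\lambda=m(p_C\theta\otimes1_A)=m(u\otimes1_A)=1_A .$$
Since $p_A$ is invertible, so is $\lambda$. By definition $R=p'\lambda$, where $p'$ is the restriction of $1_A\otimes\partial$ to $(A\otimes A)(\Omega)$.

Use Lemma 1 again to choose $\Omega'$ whose mirror image lies in $\Omega$. The flip of $A\otimes A$ restricts to a homomorphism $\kappa:(A\otimes A)(\Omega')\to(A\otimes A)(\Omega)$, and $p'\kappa=p_A^{\Omega'}$ is invertible. So $p'$ has a right inverse, and hence so does $R$. Thus $R=1_A$. ∎

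## 3. The geometric setting

This section recalls the definitions of [DLR, §§1–4]. Nothing in it is new.

**Fibred corners.** Each boundary hypersurface $H_i$ of $X$ carries a fibre bundle $\pi_i:H_i\to S_i$. The indices are partially ordered, and two hypersurfaces meet exactly when they are comparable. The boundary hypersurfaces of $S_j$ are the sets $S_{ji}=\pi_j(H_i\cap H_j)$ for $i<j$. They carry fibrations $\pi_{ji}:S_{ji}\to S_i$ with $\pi_{ji}\pi_j=\pi_i$, which make $S_j$ a manifold with fibred corners.

One fixes boundary defining functions $x_i$ such that $x_i|_{H_j}$ is constant on the fibres of $\pi_j$ for $i<j$. Near a point lying on exactly the hypersurfaces $H_1<\dots<H_\ell$ there are *adapted coordinates*
$$(x_1,y_1,\dots,x_\ell,y_\ell,z),$$
in which $\pi_j$ is the projection to $(x_1,y_1,\dots,x_{j-1},y_{j-1},y_j)$.

The space $Y$ is compact and metrizable. It is the disjoint union of $X^\circ$ and the interiors $S_i^\circ$, and $q^{-1}(s)=\pi_i^{-1}(s)$ for $s\in S_i^\circ$.

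**Collars.** For small $\delta$ there is a collar $\{x_i<\delta\}=H_i\times[0,\delta)$, with second coordinate $x_i$, such that:

- the other hypersurfaces are products in the collar;
- for $k<i$, the function $x_k$ is constant along the collar lines near $H_k$;
- for $j>i$, the map $\pi_j$ is $\pi_j|_{H_i\cap H_j}\times\mathrm{id}$, with values in a collar $S_{ji}\times[0,\delta)$ of $S_j$.

This is standard (compare [KR, Appendix A]), and the argument is short. We need a vector field $\xi$ near $H_i$ that is tangent to the other hypersurfaces and satisfies $\xi x_i=1$. It must also satisfy $\xi x_k=0$ near $H_k$ for $k<i$, and project under $\pi_j$ to a field $\xi_j$ of the same kind on $S_j$ for $j>i$.

Construct such fields on the $S_j$ in increasing order, and then on $X$. At each stage the conditions are preserved by partitions of unity, so it suffices to work in an adapted chart. There take $\partial_{x_i}$ if $\ell=i$, and otherwise take $\xi_\ell$ with zero $x_\ell$- and $z$-components. The flows give the collars.

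**The groupoid.** The groupoid $G$ is obtained from $X^2$ by blowing up the $H_i\times H_i$, then the fibre diagonals, and deleting all boundary hypersurfaces except the front faces. Over $X^\circ$ it is the pair groupoid.

Near a pair of points lying on exactly $H_1<\dots<H_\ell$, and in the same fibre of $\pi_\ell$, coordinates on $G$ are
$$x_i',\ y_i',\ z',\ z,\qquad a_i=\frac{x_i-x_i'}{x_i'w_i'},\qquad b_i=\frac{y_i-y_i'}{w_i'},\qquad\text{where } w_i'=x_i'\cdots x_\ell'. \tag{3}$$
Primes refer to the source. The coordinates extend to $x_i'\ge0$, subject to $x_i/x_i'=1+w_i'a_i>0$. The groupoid operations extend from the interior by continuity.

In particular each $H_j$ is invariant, and so is $F_j=H_j\setminus\bigcup_{k>j}H_k$. Over $F_\ell$ all the $w_i'$ vanish. So source and range lie in one fibre of $\pi_\ell$, and the vectors $(a,b)$ add under composition. If we take the $y_i$ constant along the collar lines of $H_\ell$, changes of chart act linearly on $(a,b)$, with coefficients that are functions on $S_\ell$. This gives the description in [DLR, §4]:
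$$G|_{F_j}\ \text{is the pullback along }\pi_j:F_j\to S_j\text{ of a vector bundle }N_j\to S_j. \tag{4}$$
Here $N_j$ is regarded as a bundle of additive groups, so $C^*(N_j)=C_0(N_j^*)$.

We use full groupoid C\*-algebras, so every open invariant set gives an extension. By (4), the algebras of $G$, $\Gamma$, $T$ and their open restrictions have finite filtrations with subquotients Morita equivalent to commutative algebras. In particular they are nuclear.

## 4. Proof of Theorem A

For an open set $U\subset Y$ write $\widetilde U=q^{-1}(U)$. We use two kinds of *standard neighbourhoods*.

- At a point of $X^\circ$, take a coordinate ball $U\cong\mathbb R^n$ in $X^\circ$.
- At a point $s\in S_i^\circ$, take a coordinate ball $O\cong\mathbb R^d$ around $s$ in $S_i^\circ$, and let $\widetilde U=\pi_i^{-1}(O)\times[0,\delta)$ in the collar of $H_i$.

In the second case $\widetilde U$ meets only $H_i$ and the $H_j$ with $j>i$, and
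$$\widetilde U\cap H_j=\pi_j^{-1}\big(\pi_{ji}^{-1}(O)\times[0,\delta)\big). \tag{5}$$
So $\widetilde U$ is indeed the preimage of an open set $U\subset Y$. Since $q^{-1}(s)$ is compact, these sets form a neighbourhood basis at $s$.

Shrinking the collar coordinate deforms $U$ onto $O$, so $Y$ is locally contractible. As a countable union of compact subsets of manifolds of dimension at most $\dim X$, it is finite-dimensional, and so embeds in some $\mathbb R^N$ [HW]. A compact locally contractible subset of $\mathbb R^N$ is a retract of a neighbourhood [Ha, Theorem A.7].

Theorem A now follows from Theorem B and the next proposition.

**Proposition 2.** *Every standard neighbourhood $U$ is good.*

*Proof.* Let $E_U$ be the C\*-algebra of the restriction of $\Gamma$ to the units lying over $\widetilde U$. Restriction to $T$ and to $\epsilon=1$ gives surjections
$$A(U)\ \longleftarrow\ E_U\ \longrightarrow\ \mathcal K\big(L^2(\widetilde U\cap X^\circ)\big).$$
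Extension by zero maps this diagram to $A\leftarrow E\to\mathcal K$, and on the right it is the inclusion of a full corner. The left arrow has contractible kernel. So $U$ is good provided that the kernel of the right arrow,
$$J=C^*\big(G_{ad}|_{\widetilde U\times[0,1)}\big),$$
satisfies $J\sim0$.

*Regular points.* If $U\cong\mathbb R^n$, then $G_{ad}|_{U\times[0,1)}$ is the groupoid of the action $v\cdot(x,\epsilon)=(x+\epsilon v,\epsilon)$ of $\mathbb R^n$ on the half-cylinder $\mathbb R^n\times[0,1)$. Hence $J\sim0$ by (K3).

*Singular points.* Evaluation at $\epsilon=0$ gives an extension
$$0\to C_0(0,1)\otimes C^*(G|_{\widetilde U})\to J\to C_0({}^\pi T^*X|_{\widetilde U})\to0 .$$
The quotient is contractible because $\widetilde U$ is a half-cylinder. It remains to show that $C^*(G|_{\widetilde U})\sim0$.

Remove the closed invariant sets $H_j$, $j>i$, one at a time, larger indices first. This filters $C^*(G|_{\widetilde U})$, with subquotients
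$$C^*(G|_{\widetilde U\cap F_j})\quad(j>i)\qquad\text{and}\qquad C^*(G|_W),\quad W=\widetilde U\setminus\bigcup_{j>i}H_j .$$
By (4), (5) and (K2), the algebra $C^*(G|_{\widetilde U\cap F_j})$ is Morita equivalent to $C_0$ of a vector bundle over the half-cylinder $\pi_{ji}^{-1}(O)\times[0,\delta)$. So it is $\sim0$.

To treat $W$, let $M$ be the space of rays $[t:\eta_0:\eta]$ in $\mathbb R\times\mathbb R\times\mathbb R^d$ with either $t>0$, or $t=0$ and $\eta_0>0$. This is $\mathbb R^{1+d}$ with an open hemisphere added at infinity. Normalizing $(t,\eta_0)=(\sin\vartheta,\cos\vartheta)$ shows that $M\cong[0,\pi)\times\mathbb R^d$ is a half-cylinder. The group $\mathbb R^{1+d}$ acts on $M$ by translations:
$$(v_0,v)\cdot[t:\eta_0:\eta]=[t:\eta_0+tv_0:\eta+tv].$$

Let $x=x_i$, and let $y:W\to O\cong\mathbb R^d$ be the collar projection followed by $\pi_i$. The map $[x:1:y]:W\to M$ is a submersion. Its image meets the open orbit $\{t>0\}$ and contains every point at infinity, so it meets every orbit.

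We claim that $G|_W$ is the pullback of $M\rtimes\mathbb R^{1+d}$ along this map. By (3) with $\ell=1$, an arrow of $G|_W$ is a pair of points of $W$ together with $(a,b)\in\mathbb R^{1+d}$ such that
$$1+x'a>0,\qquad x=x'(1+x'a),\qquad y=y'+x'b .$$
An arrow of the pullback is a pair of points of $W$ together with $(v_0,v)\in\mathbb R^{1+d}$ such that
$$1+x'v_0>0,\qquad x=\frac{x'}{1+x'v_0},\qquad y=\frac{y'+x'v}{1+x'v_0}.$$
The substitution
$$(v_0,v)=\frac{(-a,\ b-ay')}{1+x'a}$$
is its own inverse, is smooth up to $x'=0$, and exchanges the two sets of conditions. It respects composition over the interior, where both groupoids are the pair groupoid, and hence everywhere by continuity. This proves the claim.

By (K2) and (K3), $C^*(G|_W)$ is KK-equivalent to $C_0(M)\rtimes\mathbb R^{1+d}\sim0$. By (K1) we get $C^*(G|_{\widetilde U})\sim0$, and so $J\sim0$. ∎

This completes the proof of Theorem A.

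## 5. Fully elliptic operators

For completeness we deduce the operator form of the duality [DLR, Theorems 10.6 and 11.4]. The relative K-theory argument is of a known type; compare [Sa], [DS] and [BL].

For $\mathcal G=G$ or $G_{ad}$, let $\Psi(\mathcal G)$ be the norm closure, in the multiplier algebra of $C^*(\mathcal G)$, of the compactly supported classical pseudodifferential operators of order zero. The principal symbol identifies $\Psi(\mathcal G)/C^*(\mathcal G)$ with the continuous functions on the cosphere bundle of the Lie algebroid [LMN].

For a unital homomorphism $f$, let $K(f)$ be its relative K-group. It fits in a natural six-term sequence, and it equals $K_0(\ker f)$ when $f$ is onto. The K-group of fully elliptic operators is
$$FE(X)=K\big(C(X)\to\Psi(G)/\mathcal K\big).$$
Its elements are stable homotopy classes of order-zero operators between vector bundles on $X$ that are invertible modulo $\mathcal K$. This is the description of $\mathrm{FE}_{\mathsf S}(X)$ used in the proof of [DLR, Proposition 10.5]. Its agreement with the definition by boundary symbols is the Fredholm criterion of [DLR], which the argument below does not use.

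**Corollary 3.** *The noncommutative symbol $\sigma_{nc}:FE(X)\to K_0(A)$ is an isomorphism, and the K-homology class of a fully elliptic operator $P$ is*
$$[P]=D\big(1_C\otimes\sigma_{nc}(P)\big).$$
*Hence $P\mapsto[P]$ is an isomorphism $FE(X)\to K_0(Y)$.*

*Proof.* Write $\Psi_{ad}=\Psi(G_{ad})$, which contains $E$ as an ideal. To define $\sigma_{nc}(P)$, one extends $P$ to an elliptic operator $\mathcal P$ on $G_{ad}$, takes its index in $K_0(E)$, and restricts to $T$. Thus $\sigma_{nc}$ is the composite
$$FE(X)\xleftarrow{\ \epsilon=1\ }K\big(C(X)\to\Psi_{ad}/E\big)\longrightarrow K\big(\Psi_{ad}\to\Psi_{ad}/E\big)=K_0(E)\xrightarrow{\ e_0\ }K_0(A).$$
The last arrow is an isomorphism. We check the other two.

Evaluation at $\epsilon=1$ identifies $C^*(G_{ad})/E$ with $C^*(G)/\mathcal K$, since both are $C^*(G|_{\partial X})$. By the symbol sequences, $\Psi_{ad}/E\to\Psi(G)/\mathcal K$ is therefore onto, with contractible kernel $C_0({}^\pi S^*X\times[0,1))$. So the first arrow is an isomorphism.

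Evaluation at $\epsilon=0$ maps $\Psi_{ad}$ onto the continuous functions on the radial compactification of ${}^\pi T^*X$, a ball bundle over $X$. The kernel is an extension of the contractible algebras $C_0({}^\pi S^*X\times(0,1])$ and $C_0((0,1],C^*(G))$. So $C(X)\to\Psi_{ad}$ induces an isomorphism in K-theory, and the second arrow is an isomorphism.

For the formula, polar decomposition lets us assume that $\mathcal P$ is unitary modulo $E$. For $f\in C(Y)$, the commutator $[f,\mathcal P]$ has zero principal symbol. It also vanishes over $\partial X\times\{1\}$, where $f$ is constant on orbits. So its matrix entries lie in $E$, and
$$\begin{pmatrix}0&\mathcal P^*\\ \mathcal P&0\end{pmatrix}$$
defines a class $\zeta\in KK(C,E)$. At $\epsilon=1$ we have $e_1\zeta=[P]$. Over $T$ the algebra $C$ acts through the central multipliers of $A$, so $e_0\zeta=m(1_C\otimes\sigma_{nc}(P))$. Therefore
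$$[P]=e_1e_0^{-1}m\big(1_C\otimes\sigma_{nc}(P)\big)=D\big(1_C\otimes\sigma_{nc}(P)\big).$$
By (1), the map $\alpha\mapsto D(1_C\otimes\alpha)$ is an isomorphism $K_0(A)\to KK(C,\mathbb C)=K_0(Y)$. ∎
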